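\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{convention}[thm]{Convention}
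\newtheorem{dfn}[thm]{Definition}
\newtheorem{problem}[thm]{Problems}

\title[Regular domains with binomial relations]{Artin--Schelter regular domains with binomial relations are Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Artin--Schelter regular algebras, over any field, whose defining relations are binomials of arbitrary degrees. We prove that every such domain $A$ of global dimension $d$ is left and right Noetherian and has Gelfand--Kirillov dimension $d$. No PBW, Koszul or nondegeneracy hypothesis is needed. The monomials of $A$, taken up to scalars, form a monoid $S$ whose group of fractions $G$ is a Bieberbach group. We construct an injective $1$-cocycle $h:G\to\Z^m$ with $S=h^{-1}(\N^m)$, and deduce that only finitely many monoids $S$ occur in each dimension. Always $m\geq d$. Equality holds if and only if $A$ is Koszul for the grading by length, and if and only if $A$ is a cocycle twist of the Yang--Baxter algebra of a finite nondegenerate involutive set-theoretic solution.
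\end{abstract}

\maketitle

\section{Introduction}

Set-theoretic solutions of the Yang--Baxter equation, whose study was suggested by Drinfeld \cite{D}, give a large supply of noncommutative projective spaces. A finite nondegenerate involutive solution $(X,r)$ defines a monoid $S(X,r)$ and a quadratic algebra $\kk S(X,r)$, its Yang--Baxter algebra. Gateva-Ivanova and Van den Bergh \cite{GIVB} proved that this algebra is a Koszul Noetherian domain with the homological properties of a polynomial ring. In particular it is regular in the sense of Artin and Schelter \cite{AS}.

The definition of a regular algebra asks for polynomial growth and two homological conditions. It contains no chain condition. Artin and Schelter conjectured that regular algebras are Noetherian domains, and a companion question asks whether their Gelfand--Kirillov dimension equals their global dimension; see the survey \cite{Ro}. For algebras of dimension three generated in degree one, these statements come out of the classification in \cite{AS,ATV1,ATV2}. In higher dimensions they have been verified for many explicit families.

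Binomial relations have long been a testing ground for these questions. Gateva-Ivanova introduced the binomial skew polynomial rings and proved that they are Noetherian \cite{GI94,GI96}. By \cite{GIVB,GI12} and a theorem of Rump \cite{Ru}, a finite square-free nondegenerate involutive quadratic set defines a regular PBW algebra exactly when it satisfies the Yang--Baxter equation. In \cite{GI22} she showed that a Yang--Baxter algebra is PBW on its natural generators only in the square-free case. She also constructed Veronese morphisms, and found that they lead out of the square-free class. Noetherian results beyond the square-free case are in \cite{JVC}. More recently, Buzaglo and Rogalski \cite{BR} classified the nonabelian gradings of three-dimensional regular algebras, and Bhatoy \cite{Bh} studied $23$ four-dimensional Koszul regular binomial algebras through their monoids of $I$-type.

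In all this work either the dimension is small, or the relations are quadratic and of a prescribed shape. We ask what regularity itself forces.

\begin{problem}\label{problem}
Let $A$ be an Artin--Schelter regular domain of global dimension $d$ with binomial relations of any degrees.
\begin{enumerate}
\item Is $A$ Noetherian, and is $\GK A=d$?
\item Describe the monoid of monomials of $A$. Can there be infinitely many such monoids for a fixed $d$?
\item Determine the place of the Yang--Baxter algebras in this class.
\end{enumerate}
\end{problem}

Theorem \ref{thm:main} answers both questions in (1) affirmatively, in every dimension and over every field. Theorems \ref{thm:cocycle} and \ref{thm:finite} answer (2). The monoid embeds in $\N^m\rtimes\Sym_m$, it is cut out of its group of fractions by $m$ inequalities, and there are finitely many possibilities for each $d$. Theorem \ref{thm:YB} answers (3): up to cocycle twist, the Yang--Baxter algebras are the members with $m=d$, and these are the Koszul members. In place of the domain hypothesis it is enough to assume that no generator is a zero divisor. We do not prove that this follows from regularity alone.

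Finite global dimension and polynomial growth do not suffice, as a submonoid of the Heisenberg group shows (Example \ref{ex:RS}). So the first task is to exclude nonabelian nilpotent groups. We do this by showing that certain spaces of paths in the asymptotic cone are acyclic, and then letting the circle act on them. The conclusion is analogous to results on spaces without conjugate points \cite{CS,Leb}, where geodesics are unique. The second task is to determine the monoid inside a virtually abelian group. For this we compare the Gorenstein symmetry with Stanley's reciprocity law for cones. For three-dimensional Calabi--Yau quiver algebras, a description of this kind is known from the theory of dimer models \cite{Bo1,Bo2,Bro}. The coordinates of our cocycle play the role of the corner perfect matchings there.

Section \ref{sec:prelim} collects definitions and known results. In Section \ref{sec:monoid} we translate regularity into properties of a partially ordered group. Section \ref{sec:abelian} shows that this group is virtually abelian. In Section \ref{sec:cocycle} we construct the cocycle and solve Problems (1) and (2). Section \ref{sec:special} treats Koszul algebras and their Veronese morphisms, and Section \ref{sec:examples} contains two examples.

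\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is a field and $\N=\{0,1,2,\dots\}$. A \emph{graded algebra} is a finitely generated algebra $A=\bigoplus_{n\in\N}A_n$ with $A_0=\kk$. It need not be generated in degree one. The Hilbert series of a graded space $M$ is denoted by $H_M(t)$.

\subsection{Artin--Schelter regular algebras}

\begin{dfn}\cite{AS}
A graded algebra $A$ is \emph{(Artin--Schelter) regular of dimension $d$} if it has global dimension $d<\infty$ and finite Gelfand--Kirillov dimension, and $\Ext^i_A(\kk,A)$ is zero for $i\neq d$ and one-dimensional for $i=d$.
\end{dfn}

\begin{fact}\label{fact:regular}
\begin{enumerate}
\item If $A$ is regular, the terms of the minimal free resolution of $\kk$ have finite rank \cite[Proposition 3.1]{SZ}.
\item If $A$ is regular of dimension $d$, then $E=\Ext_A^*(\kk,\kk)$ is a Frobenius algebra. That is, $\dim E^d=1$ and the products $E^i\times E^{d-i}\to E^d$ are perfect pairings \cite{LPWZ}.
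\item A graded Noetherian PI algebra of global dimension $d<\infty$ has Gelfand--Kirillov dimension $d$. It is an Auslander regular Cohen--Macaulay domain, a maximal order, and a finite module over its center \cite{StZ}.
\end{enumerate}
\end{fact}

\subsection{Binomial algebras and their monoids}

\begin{dfn}
Let $X$ be a finite set whose elements have positive integer degrees. A \emph{binomial algebra} is a quotient $A$ of $\kk\langle X\rangle$ by relations $u=cv$, where $u,v$ are words of the same degree and $c\in\kk^\times$. \emph{The monoid of $A$} is the monoid $S$ generated by $X$ with the corresponding relations $u=v$.
\end{dfn}

The algebra $A$ is $S$-graded. The component $A_s$ is spanned by any one word representing $s$, so $A_sA_t=A_{st}$. Suppose that no word vanishes in $A$. Then $\dim A_s=1$ for all $s$, and $A$ is a twisted monoid algebra $\kk^\alpha S$ for a $2$-cocycle $\alpha:S\times S\to\kk^\times$. In this case we always discard redundant generators. Then $X$ is the set of atoms of $S$, and it gives a basis of $\Tor_1^A(\kk,\kk)$.

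\subsection{Solutions and monoids of $I$-type}

A \emph{solution} is a finite set $X$ with an involution $r$ of $X\times X$, written $r(x,y)=({}^xy,x^y)$, such that $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$ and all the maps $y\mapsto{}^xy$ and $x\mapsto x^y$ are bijective. The monoid $S(X,r)$ is generated by $X$ with relations $xy=({}^xy)(x^y)$.

\begin{fact}[\cite{GIVB,JO}]\label{fact:Itype}
A monoid $S$ generated by $X=\{x_1,\dots,x_d\}$ has the form $S(X,r)$ for a solution $(X,r)$ if and only if it is \emph{of $I$-type}. This means that there is a bijection $v:\N^d\to S$ with $v(0)=1$ and
\[
\{v(a+e_1),\dots,v(a+e_d)\}=\{v(a)x_1,\dots,v(a)x_d\}\quad\text{for all }a\in\N^d,
\]
where $e_1,\dots,e_d$ is the standard basis. In this case every $\kk^\alpha S$, graded by length, is a Koszul Noetherian Auslander regular domain. Hence it is regular \cite{Lev}.
\end{fact}

\subsection{Acyclic posets and spaces}\label{subsec:top}

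Homology and cohomology have coefficients in $\kk$. A finite poset is \emph{acyclic} if its order complex is nonempty and has zero reduced homology. A poset with a least or a greatest element is acyclic. Deleting a vertex with acyclic link does not change the homology of a simplicial complex.

A compact metrizable space is \emph{acyclic} if it has the Alexander--Spanier (equivalently, \v Cech) cohomology of a point. We use three standard properties of this cohomology \cite[Chapter 6]{Sp}.
\begin{enumerate}
\item[(T1)] For a compact metric space $Z$, let $V_\varepsilon(Z)$ be the simplicial complex of finite subsets of diameter at most $\varepsilon$. Then $H^*(Z)=\varinjlim_{\varepsilon\to0}H^*(V_\varepsilon(Z))$.
\item[(T2)] (Vietoris--Begle.) A continuous map of compact metrizable spaces with acyclic fibres induces an isomorphism in cohomology.
\item[(T3)] Cohomology takes inverse limits of compact spaces to direct limits.
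\end{enumerate}

\section{The monoid of a regular binomial algebra and its group of fractions}\label{sec:monoid}

\begin{lem}\label{lem:prime}
Let $A$ be a prime regular binomial algebra in which no word vanishes. Then no generator is a left or right zero divisor.
\end{lem}

\begin{proof}
The cobar construction makes $E=\Ext^*_A(\kk,\kk)$ an $S$-graded algebra. The space $E^1$ has a basis $\{x^*\mid x\in X\}$, where $x^*$ has degree $x$. Let $\Delta\in S$ be the degree of $E^d$.

Take $x\in X$. By Fact \ref{fact:regular}(2) there is $\eta\in E^{d-1}$, homogeneous of some degree $s\in S$, with $x^*\eta\neq0$. For the same reason $\eta y^*\ne0$ for some $y\in X$. Thus $xs=\Delta=sy$, and $x\Delta=\Delta y$. Symmetrically, every $y\in X$ occurs in such equalities. So $A_\Delta$ is spanned by a nonzero normal element, and every generator is both a left and a right factor of it. A nonzero normal element of a prime ring is not a zero divisor, and the lemma follows.
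\end{proof}

\begin{convention}\label{conv}
Until the end of Section \ref{sec:special}, unless stated otherwise, $A$ is a regular binomial algebra of dimension $d\geq1$ in which no generator is a left or right zero divisor. Its monoid is $S$.
\end{convention}

\begin{lem}
The monoid $S$ is cancellative and has a group of fractions $G=SS^{-1}$.
\end{lem}

\begin{proof}
No word vanishes in $A$. Suppose $xs=xt$ with $x\in X$, and let the words $u,v$ represent $s,t$. Then $x(u-cv)=0$ for some $c\in\kk^\times$. Hence $u=cv$ and $s=t$. Right cancellation is similar. If $sS\cap tS$ were empty, then $s$ and $t$ would generate a free monoid of rank two, contrary to polynomial growth. So Ore's theorem applies.
\end{proof}

The degree extends to a homomorphism $\deg:G\to\Z$. We give $G$ the left-invariant partial order
\[
u\le v\iff u^{-1}v\in S .
\]
Its closed intervals $[u,v]$ and open intervals $(u,v)$ are finite. Let $|g|$ be the word length of $g$ with respect to $X\cup X^{-1}$, and put $\dist(u,v)=|u^{-1}v|$.

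The algebra $A$ is $G$-graded. Put $b_i(g)=\dim\Tor_i^A(\kk,\kk)_g$. This is the number of generators of degree $g$ in the $i$-th term of the minimal $G$-graded free resolution of $\kk$, as a right or as a left module. The function $b_i$ is supported on a finite subset of $S$, and $b_1$ is the characteristic function of $X$. For $m$-Koszul algebras, a relative of the next statement is in \cite[Section 2]{BR}.

\begin{pro}\label{pro:Delta}
There is $\Delta\in S$ such that
\begin{equation}\label{eq:sym}
b_i(g)=b_{d-i}(g^{-1}\Delta)\quad\text{for all $i$ and all }g\in G.
\end{equation}
Conjugation by $\Delta$ permutes $X$. If $b_i(g)\neq0$ then $1\le g\le\Delta$. In particular $x\le\Delta$ for all $x\in X$.
\end{pro}

\begin{proof}
Let $F_\bullet$ be the minimal $G$-graded resolution of the right module $\kk$. A generator of degree $g$ of $F_i$ gives a generator of degree $g^{-1}$ of the free left module $F_i^*=\Hom_A(F_i,A)$. By regularity, $0\to F_0^*\to\dots\to F_d^*$ is a minimal resolution of a one-dimensional left module. So $F_d$ has a single generator. Call its degree $\Delta$.

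Multiplying all degrees in $F^*_\bullet$ on the right by $\Delta$, we get the minimal resolution of the left module $\kk$. This proves \eqref{eq:sym}. Applying it twice gives $b_1(g)=b_1(\Delta^{-1}g\Delta)$. Finally, if $b_i(g)\ne0$ then both $g$ and $g^{-1}\Delta$ lie in $S$.
\end{proof}

So right multiplication by $\Delta$ is an automorphism of the poset $G$, and some power $z=\Delta^e$, $e\ge1$, is central. Since $xz$ and $x^{-1}z$ lie in $S$ for $x\in X$, we have $gz^{|g|}\in S$ for all $g\in G$. Therefore
\begin{equation}\label{eq:compare}
\begin{aligned}
&uz^{-j}\le v\le uz^{j} &&\text{if } \dist(u,v)\le j,\\
&\dist(u,v)\le\deg v-\deg u &&\text{if } u\le v .
\end{aligned}
\end{equation}
Multiplication by $z^n$ sends the ball of radius $n$ in $G$ to elements of $S$ of degree $O(n)$. So $G$ has polynomial growth. By Gromov's theorem \cite{Gr}, it has a torsion-free nilpotent normal subgroup $N$ of finite index. We fix $N$, and replace $e$ by a multiple so that $z\in N$. We write
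\[
\ell=\deg\Delta,\qquad D=\deg z .
\]

The following formula goes back to \cite{LS} in the commutative case.

\begin{lem}\label{lem:tor}
For $1\neq s\in S$ one has $\Tor_i^A(\kk,\kk)_s\cong\widetilde H_{i-2}((1,s))$, and the same holds for $\kk S$ in place of $A$. In particular, if $u\le v$ and $\deg v-\deg u>\ell$, then the open interval $(u,v)$ is acyclic.
\end{lem}

\begin{proof}
The degree $s$ part of the normalized bar complex is the sum of the lines $A_{s_1}\otimes\dots\otimes A_{s_i}$ with $s_1\cdots s_i=s$ and all $s_j\neq1$. These correspond to the chains $s_1<s_1s_2<\dots<s_1\cdots s_{i-1}$ of $(1,s)$. In each line choose the tensor whose product is a fixed basis vector of $A_s$. In this basis the complex is the augmented chain complex of $(1,s)$, shifted by two. The last claim follows from Proposition \ref{pro:Delta} and left invariance.
\end{proof}

\begin{lem}\label{lem:slab}
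Let $a,b\in\R$ with $b-a\geq\ell$. If the poset $K=\{x\in[u,v]\mid a\le\deg x\le b\}$ is nonempty, then it is acyclic.
\end{lem}

\begin{proof}
The poset $\{x\in[u,v]\mid\deg x\le b\}$ has least element $u$. We get $K$ from it by deleting the elements $y$ of degree less than $a$, in nondecreasing order of degree. When $y$ is deleted, its link is
\[
L_y=\{x\mid y<x\le v,\ \deg x\le b\}.
\]
It suffices to show that $L_y$ is acyclic. We have $y\ne v$, because $\deg v\ge a$. So $\{x\mid y<x\le v\}$ has greatest element $v$. We get $L_y$ from it by deleting the elements $w$ of degree greater than $b$, in nonincreasing order of degree. When $w$ is deleted, its link is $(y,w)$. This is acyclic by Lemma \ref{lem:tor}, since $\deg w-\deg y>b-a\ge\ell$.
\end{proof}

\section{The group of fractions is virtually abelian}\label{sec:abelian}

\subsection{The ordered asymptotic cone}

Fix a nonprincipal ultrafilter $\omega$ on the positive integers. Consider the sequences $(g_n)$ in $G$ with $|g_n|=O(n)$, with the pseudometric $\rho=\lim_\omega\dist(g_n,g'_n)/n$. The associated metric space $(\Gamma,\rho)$ is the \emph{asymptotic cone} of $G$. Each of its points is represented by a sequence in $N$. We need the following classical results.

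\begin{fact}[\cite{Gu,Pa}; see also \cite{Bre}]\label{fact:cone}
\begin{enumerate}
\item Closed bounded subsets of $\Gamma$ are compact. Termwise multiplication of sequences in $N$ makes $\Gamma$ a topological group, isomorphic to a simply connected nilpotent Lie group. In particular, roots in $\Gamma$ are unique.
\item If $N$ has nilpotency class $q$ and $c\neq1$ lies in the $q$-th term of its lower central series, then $|c^j|/j^{1/q}$ lies between two positive constants for all $j\geq1$.
\end{enumerate}
\end{fact}

The Lie group in (1) is the Carnot group of $N$. In terms of the usual dilations $\delta_t$, the class of $(g_n)$ corresponds to $\lim_\omega\delta_{1/n}(\log g_n)$.

For $u,v\in G$ put $\tau(u,v)=\min\{j\in\N\mid u\le vz^j\}$. This function is left-invariant and satisfies the triangle inequality. By \eqref{eq:compare},
\begin{equation}\label{eq:tau}
\tau(u,v)\le\dist(u,v)\le\deg v-\deg u+2D\,\tau(u,v).
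\end{equation}
Hence $\lim_\omega\tau(u_n,v_n)/n$ and $\lim_\omega(\deg u_n)/n$ define a continuous left-invariant function $\tau$ on $\Gamma\times\Gamma$ and a continuous homomorphism $\deg:\Gamma\to\R$. They satisfy \eqref{eq:tau} with $\rho$ in place of $\dist$.

For $u,v\in\Gamma$ we write $u\le v$ if $\tau(u,v)=0$. This is a closed left-invariant partial order, and
\begin{equation}\label{eq:lip}
\rho(u,v)\le\deg v-\deg u\quad\text{if }u\le v .
\end{equation}

\begin{lem}\label{lem:slice}
Let $u\le v$ in $\Gamma$ and $\deg u\le t\le\deg v$. Then $Z=\{x\in\Gamma\mid u\le x\le v,\ \deg x=t\}$ is compact and acyclic.
\end{lem}

\begin{proof}
Choose representatives $(u_n)$ and $(v_n)$. Replacing $v_n$ by $v_nz^{\tau(u_n,v_n)}$, we may assume $u_n\le v_n$. On a maximal chain from $u_n$ to $v_n$, take an element whose degree is nearest to $tn$. These elements represent a point of $Z$, so $Z\neq\emptyset$. The sets
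\[
Z_\eta=\{x\in\Gamma\mid\tau(u,x)\le\eta,\ \tau(x,v)\le\eta,\ |\deg x-t|\le\eta\}
\]
are compact by \eqref{eq:tau}, and they decrease to $Z$ as $\eta\to0$.

Fix $i\geq0$ and $\varepsilon>0$. By (T1) it suffices to find $\delta\in(0,\varepsilon)$ such that every reduced $i$-cycle of $V_\delta(Z)$ bounds in $V_\varepsilon(Z)$. Choose $\eta\in(0,\varepsilon/20)$ such that every point of $Z_\eta$ is within $\varepsilon/10$ of $Z$. Put $\delta=\eta/(2(i+1)D)$.

Let $\xi$ be a reduced $i$-cycle of $V_\delta(Z)$. It is supported on a finite subcomplex $L$ of dimension at most $i$. Choose a finite set $M\subseteq Z$ which contains the vertices of $L$ and comes within $\varepsilon/10$ of every point of $Z$. Choose a representative $(y_n)$ of each $y\in M$. Put $R=R_n=\lceil2\delta n\rceil$ and
\[
K_n=\{x\in G\mid u_nz^{-(i+1)R}\le x\le v_nz^{(i+1)R},\ |\deg x-tn|\le(i+1)RD\}.
\]
The following statements hold for $\omega$-almost all $n$.
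\begin{enumerate}
\item[(a)] Every $x\in K_n$ is within $\varepsilon n/4$ of $y_n$ for some $y\in M$.
\item[(b)] $\rho(y,y')\le\dist(y_n,y'_n)/n+\varepsilon/10$ for all $y,y'\in M$.
\item[(c)] For $y\in M$, the numbers $\tau(u_n,y_n)$, $\tau(y_n,v_n)$ and $|\deg y_n-tn|$ are at most $R$. If $\{y,y'\}$ is an edge of $L$, then $\dist(y_n,y'_n)\le R$.
\item[(d)] $\ell\le2(i+1)RD\le\varepsilon n/8$.
\end{enumerate}
Indeed, (b)--(d) follow from the definitions. A sequence of counterexamples to (a) would give a point of $Z_\eta$ at distance at least $\varepsilon/4$ from $M$, and there is no such point.

Fix one such $n$. By (c), (d) and Lemma \ref{lem:slab}, the poset $K_n$ is acyclic. For each $j$-simplex $\theta$ of $L$, choose a vertex $y$ of $\theta$ and put
\[
J(\theta)=[y_nz^{-jR},\,y_nz^{jR}].
\]
This poset is acyclic, and it lies in $K_n$ by (c). If $\theta'$ is a face of $\theta$, then $J(\theta')\subseteq J(\theta)$ by (c) and \eqref{eq:compare}. The acyclic carrier theorem gives an augmentation-preserving chain map $f:C_*(L)\to C_*(K_n)$ with $f(\theta)$ supported in $J(\theta)$. The cycle $f(\xi)$ bounds in $K_n$.

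Let $g:K_n\to M$ send each $x$ to a point $y$ as in (a). By (d) and \eqref{eq:compare}, comparable elements of $K_n$ are at distance at most $\varepsilon n/8$. So any two elements of one interval $J(\theta)$ are at distance at most $\varepsilon n/4$. In both cases (b) shows that their images under $g$ are at distance at most $\varepsilon/4+\varepsilon/2+\varepsilon/10<\varepsilon$. Thus $g$ is a simplicial map from the order complex of $K_n$ to $V_\varepsilon(Z)$.

Every vertex $y$ of $\theta$ has $y_n\in J(\theta)$. So the same estimate shows that $\theta\cup g(J(\theta))$ is a simplex of $V_\varepsilon(Z)$. These simplices form an acyclic carrier for both $g_*f$ and the inclusion of $L$. Hence $\xi$ is homologous in $V_\varepsilon(Z)$ to the boundary $g_*f(\xi)$.
\end{proof}

\subsection{Roots of central elements}

Let $p$ be the characteristic of $\kk$ if it is positive, and let $p=2$ otherwise. Put $\T=\R/\Z$. The next lemma is a standard Euler class argument of Borsuk--Ulam type.

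\begin{lem}\label{lem:fixed}
If $\T$ acts continuously on an acyclic compact metrizable space $\Omega$, then the element $1/p\in\T$ has a fixed point.
\end{lem}

\begin{proof}
Suppose not. For each $\gamma_0\in\Omega$ there is a continuous $f:\Omega\to\C$ such that $\theta\mapsto f(\theta\cdot\gamma_0)$ does not have period $1/p$. So for some integer $j$ prime to $p$, the function
\[
f_j(\gamma)=\int_\T f(\theta\cdot\gamma)\exp(-2\pi ij\theta)\,d\theta
\]
is nonzero at $\gamma_0$. It satisfies $f_j(\theta\cdot\gamma)=\exp(2\pi ij\theta)f_j(\gamma)$. By compactness, finitely many such functions give an equivariant map $\Omega\to W\setminus\{0\}$. Here $W=\C^l$ is a representation of $\T$ whose weights $j_1,\dots,j_l$ are nonzero in $\kk$.

The vector bundle $(W\times S^{2l+1})/\T$ over $\C P^l$ has Euler class $\pm j_1\cdots j_l$ times a generator of $H^{2l}(\C P^l)$. This class is nonzero. The map $(\Omega\times S^{2l+1})/\T\to\C P^l$ factors through the sphere bundle, so it pulls the Euler class back to zero. But its fibres are homeomorphic to $\Omega$, so it is an isomorphism in cohomology by (T2). This is a contradiction.
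\end{proof}

\begin{pro}\label{pro:root}
Let $w\geq1$ be a central element of $\Gamma$. Then $w=y^p$ for some $y\geq1$.
\end{pro}

\begin{proof}
Let $\Omega$ be the space of order-preserving maps $\gamma:[0,1]\to\Gamma$ with
\[
\gamma(0)=1,\qquad\gamma(1)=w,\qquad\deg\gamma(t)=t\deg w,
\]
with the uniform topology. By \eqref{eq:lip}, these maps are Lipschitz with constant $\deg w$.

Enumerate the rational points $t_1,t_2,\dots$ of the open unit interval. Define $\Omega_j$ like $\Omega$, but with maps defined on $\{0,1,t_1,\dots,t_j\}$. Each $\Omega_j$ is compact, and $\Omega_0$ is a point. The fibres of the restriction map $\Omega_{j+1}\to\Omega_j$ are acyclic by Lemma \ref{lem:slice}. Since the order is closed and the Lipschitz constant is fixed, $\Omega=\varprojlim\Omega_j$. So $\Omega$ is compact and acyclic, by (T2) and (T3).

Extend each $\gamma\in\Omega$ to an order-preserving map on $\R$ by $\gamma(t+1)=w\gamma(t)$. Put
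\[
(\theta\cdot\gamma)(t)=\gamma(\theta)^{-1}\gamma(\theta+t),\qquad\theta\in\R .
\]
As $w$ is central, $(\theta\cdot\gamma)(t+1)=w\,(\theta\cdot\gamma)(t)$. As the order is left-invariant, $\theta\cdot\gamma\in\Omega$. This is a continuous action of $\R$ in which $\Z$ acts trivially. By Lemma \ref{lem:fixed}, some $\gamma$ satisfies $\gamma(1/p+t)=\gamma(1/p)\gamma(t)$ for all $t$. Take $y=\gamma(1/p)$.
\end{proof}

\begin{thm}\label{thm:abelian}
The group $N$ is abelian.
\end{thm}

\begin{proof}
Suppose $N$ has class $q\geq2$, and take $c$ as in Fact \ref{fact:cone}(2). Then $c$ is central in $N$ and $\deg c=0$. Choose a positive integer $a$ with $|c^{n^q}|\le an$ for all $n$. For $t>0$, let $w_t\in\Gamma$ be the class of the sequence
\[
c^{\lfloor tn^q\rfloor}z^{\lfloor atn\rfloor}.
\]
The elements $w_t$ are central, $(w_{t/p})^p=w_t$, and $\deg w_t=aDt$. By \eqref{eq:compare}, $w_1\geq1$. Proposition \ref{pro:root} and uniqueness of roots give $w_t\geq1$ for $t=p^{-j}$, $j\in\N$. For these $t$ we have $\rho(1,w_t)\le aDt$, by \eqref{eq:lip}.

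On the other hand, Fact \ref{fact:cone}(2) gives $\rho(1,w_t)\geq\kappa t^{1/q}-aDt$ for some constant $\kappa>0$. Since $q\ge2$, the two bounds are incompatible for small $t$.
\end{proof}

\section{The cocycle of a regular binomial algebra and the Noetherian property}\label{sec:cocycle}

By Theorem \ref{thm:abelian}, $G$ has a free abelian normal subgroup $\Lambda$ of finite index which contains $z$. Let $d'$ be its rank and $\nu$ its index. We write $\Lambda$ additively when we view it as a lattice in $\Lambda_\R=\Lambda\otimes\R$. The group $G$ acts on $\Lambda_\R$ by conjugation.

\subsection{The cone of the monoid}

Let $\Theta$ be the set of elements of $\Lambda$ which are conjugate in $G$ to a nonempty product of at most $\nu$ elements of $X$. It is finite and $G$-invariant. Let $\sigma\subseteq\Lambda_\R$ be the convex cone spanned by $\Theta$. The degree is positive on $\sigma\setminus\{0\}$, so $\sigma$ is a pointed rational polyhedral cone. For $u,v\in G$ put
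\[
P(u,v)=\{\lambda\in\Lambda\mid u\le\lambda v\}.
\]

A subset of $\Lambda$ is \emph{rational} if it is accepted by a finite automaton with edge labels in $\Lambda$, where labels are added along walks. The lattice points of a rational half-space form such a set.

\begin{fact}[\cite{ES}]\label{fact:ES}
The rational subsets of $\Lambda$ are closed under Boolean operations. Each is a finite disjoint union of sets $\beta+\N\beta_1+\dots+\N\beta_j$ with $\beta_1,\dots,\beta_j$ linearly independent.
\end{fact}

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item $S\cap\Lambda\subseteq\sigma$, and $z$ lies in the interior $\sigma^\circ$ of $\sigma$ in $\Lambda_\R$.
\item Each set $P(u,v)$ is rational and contains a translate of $\sigma\cap\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\lambda=x_1\cdots x_n\in\Lambda$ with $x_i\in X$. If $n\le\nu$, then $\lambda$ is trivial or lies in $\Theta$. Otherwise two of the prefixes of lengths $0,\dots,\nu$ lie in the same coset of $\Lambda$. Deleting the letters between them subtracts an element of $\Theta$ from $\lambda$. By induction, $\lambda\in\sigma$. Next, every $\lambda\in\Lambda$ satisfies $\lambda+jz\in S\cap\Lambda$ for large $j$. Apply this to the vectors of a basis and their negatives to get $z\in\sigma^\circ$.

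(2) Take coset representatives $u_1,\dots,u_\nu$ as states. Whenever $u_ix=\lambda u_j$ with $x\in X$ and $\lambda\in\Lambda$, draw an edge from $u_i$ to $u_j$ with label $\lambda$. The walks from $u_i$ to $u_j$ accept $P(u_i,u_j)$. Every $P(u,v)$ is a translate of such a set, so it is rational.

Since $S$ maps onto the finite group $G/\Lambda$, there is a word $s$ in $X$ whose prefixes meet every coset and for which $us=\lambda_0v$ with $\lambda_0\in\Lambda$. Let $\theta=gbg^{-1}\in\Theta$, where $b$ is a word in $X$. Insert $b$ into $s$ after a prefix $s'$ with $us'\in\Lambda g$. This replaces $\lambda_0$ by $\lambda_0+\theta$, and the prefixes still meet every coset. So $P(u,v)\supseteq\lambda_0+\N\Theta$, where $\N\Theta$ is the monoid generated by $\Theta$.

Finally, $\sigma\cap\Lambda\subseteq\N\Theta+F$ for a finite set $F\subseteq\Lambda$. By \eqref{eq:compare} there is $j$ with $v\le\beta vz^j$ for all $\beta\in F$. Then $P(u,v)$ contains $\lambda_0+jz+(\sigma\cap\Lambda)$.
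\end{proof}

For each facet of $\sigma$, take the linear form $\varphi$ which vanishes on it and satisfies $\varphi(z)=e$, where $z=\Delta^e$. Let $\Phi$ be the set of these forms, and put $m=|\Phi|$. Then
\[
\sigma=\{\lambda\in\Lambda_\R\mid\varphi(\lambda)\geq0\text{ for all }\varphi\in\Phi\}.
\]
The forms $\varphi$ are rational and span the dual of $\Lambda_\R$. The group $G$ permutes them by $(g\varphi)(\lambda)=\varphi(g^{-1}\lambda g)$. We denote this action by $\pi:G\to\Sym(\Phi)=\Sym_m$.

\subsection{Two reciprocity laws}

We view functions $\Lambda\to\Q$ as formal series $\sum f(\lambda)t^\lambda$. They form a module over the ring $\Q[\Lambda]$ of Laurent polynomials. Write $f\sim f'$ if $f-f'$ is annihilated by a nonzero Laurent polynomial. This is an equivalence relation, compatible with sums.

Let $\mathcal{L}$ consist of the series which have, for each $n$, finitely many terms of degree at most $n$. It is a commutative domain containing $\Q[\Lambda]$. So \emph{equivalent elements of $\mathcal L$ are equal}. The characteristic function of a set $P$ is denoted by $\chi_P$. Note that $\chi_{P(u,v)}\in\mathcal L$.

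The first law is Stanley's theorem on cones \cite{St}. In our notation it reads
\begin{equation}\label{eq:stanley}
\chi_{(-\sigma^\circ)\cap\Lambda}\sim(-1)^{d'}\chi_{\sigma\cap\Lambda}.
\end{equation}
The second comes from regularity. Put
\[
Q(u,v)=\{\lambda\in\Lambda\mid\lambda v\Delta\le u\}=-P(v\Delta,u).
\]

\begin{lem}\label{lem:recip}
For all $u,v\in G$ one has $\chi_{P(u,v)}\sim(-1)^d\chi_{Q(u,v)}$.
\end{lem}

\begin{proof}
Consider the functions $\mu=\sum_i(-1)^ib_i$, $\zeta=\chi_S$ and $\zeta^-(y)=\zeta(\Delta^{-1}y^{-1})$ on $G$. Taking Euler characteristics of the right and left resolutions of $\kk$ gives $\mu*\zeta=\zeta*\mu=\chi_{\{1\}}$, where $*$ is convolution. By \eqref{eq:sym}, $\mu(g)=(-1)^d\mu(g')$ for $g'=g^{-1}\Delta$. Hence
\[
(\mu*\zeta^-)(y)=\sum_g\mu(g)\,\zeta(\Delta^{-1}y^{-1}g)
=(-1)^d\sum_{g'}\zeta(\Delta^{-1}y^{-1}\Delta g'^{-1})\,\mu(g')
=(-1)^d(\zeta*\mu)(\Delta^{-1}y^{-1}\Delta).
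\]
Thus $\mu*\zeta^-=(-1)^d\chi_{\{1\}}$.

Let $u_1,\dots,u_\nu$ be coset representatives. To a function $f$ on $G$ associate the matrix $[f]$ with entries $\sum_\lambda f(u_i^{-1}\lambda u_j)t^\lambda$. The matrix $[\mu]$ has entries in $\Q[\Lambda]$, and $[\mu*f]=[\mu][f]$. So
\[
[\mu][\zeta]=I,\qquad[\mu][\zeta^-]=(-1)^dI .
\]
The first identity holds over $\mathcal L$, so $\det[\mu]\neq0$. Multiplying by the adjugate of $[\mu]$, we see that $\det[\mu]$ annihilates $[\zeta]-(-1)^d[\zeta^-]$. The entries of $[\zeta]$ and $[\zeta^-]$ are $\chi_{P(u_i,u_j)}$ and $\chi_{Q(u_i,u_j)}$. Changing $u$ and $v$ within their cosets translates both sets by the same vector.
\end{proof}

\begin{pro}\label{pro:key}
If $Q(u,v)\subseteq-\sigma^\circ$, then $u\le v$.
\end{pro}

\begin{proof}
Let $Q'$ be the complement of $Q(u,v)$ in $(-\sigma^\circ)\cap\Lambda$. By Lemma \ref{lem:cone}(2) it is rational, and $Q(u,v)$ contains a set $\lambda_1-(\sigma\cap\Lambda)$. So each $\lambda\in Q'$ satisfies $\varphi(\lambda_1)<\varphi(\lambda)<0$ for some $\varphi\in\Phi$. As $\varphi(\Lambda)$ is discrete, $Q'$ is covered by finitely many rational affine hyperplanes \emph{which do not contain $0$}.

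By Fact \ref{fact:ES}, $Q'$ is a finite disjoint union of sets $C=\beta+\N\beta_1+\dots+\N\beta_j$ with independent $\beta_i$, each lying in one of these hyperplanes. Since $C\subseteq-\sigma$, the vectors $\beta_i$ lie in $-\sigma$ and have negative degree. Put
\[
C^+=\{\beta-n_1\beta_1-\dots-n_j\beta_j\mid n_1,\dots,n_j\geq1\}.
\]
Then $\chi_{C^+}\in\mathcal L$. Also $\chi_C\sim(-1)^j\chi_{C^+}$, because multiplication by $\prod_i(1-t^{\beta_i})$ takes both sides to $t^\beta$. The set $C^+$ lies in the same hyperplane as $C$, so $0\notin C^+$. Summing over the pieces, we get $\chi_{Q'}\sim f$ for some $f\in\mathcal L$ with $f(0)=0$.

Now Lemma \ref{lem:recip} and \eqref{eq:stanley} give
\[
(-1)^d\chi_{P(u,v)}\sim(-1)^{d'}\chi_{\sigma\cap\Lambda}-f .
\]
Both sides lie in $\mathcal L$, so they are equal. The right side is nonzero at $0$. Hence $0\in P(u,v)$, that is, $u\le v$.
\end{proof}

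\subsection{The cocycle}

\begin{dfn}
A \emph{potential} for $\varphi\in\Phi$ is an order-preserving function $h_\varphi:G\to\R$ such that
\[
h_\varphi(1)=0,\qquad h_\varphi(\lambda u)=\varphi(\lambda)+h_\varphi(u),\qquad h_\varphi(u\Delta)=h_\varphi(u)+1
\]
for all $u\in G$ and $\lambda\in\Lambda$.
\end{dfn}

\begin{thm}\label{thm:cocycle}
Each $\varphi\in\Phi$ has a unique potential $h_\varphi$, and it takes integer values. The map $h=(h_\varphi)_{\varphi\in\Phi}:G\to\Z^m$ has the following properties.
\begin{enumerate}
\item $u\le v$ if and only if $h(u)\le h(v)$ coordinatewise. In particular, $h$ is injective and $S=h^{-1}(\N^m)$.
\item $h(gu)=h(g)+\pi(g)h(u)$. So $g\mapsto(h(g),\pi(g))$ embeds $G$ in $\Z^m\rtimes\Sym_m$.
\item $h(\Delta)=(1,\dots,1)$ and $h(X)\subseteq\{0,1\}^m$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Existence.} Put $f(u)=\inf\{\varphi(\lambda)\mid\lambda\in\Lambda,\ u\le\lambda\}$. For large $j$ we have $z^{-j}\le u\le z^j$. So the set is nonempty, and it is bounded below by $-je$ by Lemma \ref{lem:cone}(1). The function $f$ is order-preserving, and $f(\lambda u)=\varphi(\lambda)+f(u)$. The average $\bar f(u)=\frac1e\sum_{j=0}^{e-1}f(u\Delta^j)$ has the same two properties. Moreover, $\bar f(u\Delta)-\bar f(u)=\varphi(z)/e=1$. So $\bar f-\bar f(1)$ is a potential.

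\emph{The order.} Choose any potential $h_\varphi$ for each $\varphi$. We claim that
\begin{equation}\label{eq:gap}
h_\varphi(u)<h_\varphi(v)+1\ \text{ for all }\varphi\in\Phi\quad\Longrightarrow\quad u\le v .
\end{equation}
Indeed, if $\lambda v\Delta\le u$, then $\varphi(\lambda)\le h_\varphi(u)-h_\varphi(v)-1<0$ for all $\varphi$. So $Q(u,v)\subseteq-\sigma^\circ$, and Proposition \ref{pro:key} applies. This proves the equivalence in (1).

\emph{Integrality and uniqueness.} Suppose $h_\varphi(g)\notin\Z$. Multiplying $g$ on the right by a power of $\Delta$, we may assume $-1<h_\varphi(g)<0$. Take a lattice point in the relative interior of the facet of $\varphi$, and let $\lambda$ be a large multiple of it. Then $h_\psi(\lambda g)\geq0$ for all $\psi\neq\varphi$, while $h_\varphi(\lambda g)=h_\varphi(g)$. By \eqref{eq:gap}, $1\le\lambda g$. This gives $h_\varphi(g)\geq0$, a contradiction. So all potentials are integer-valued. The potentials for a given $\varphi$ form a convex set, so there is only one.

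\emph{The cocycle identity.} The function $u\mapsto h_{g\varphi}(gu)-h_{g\varphi}(g)$ is a potential for $\varphi$. By uniqueness it equals $h_\varphi$, and this is (2). Part (3) holds because $1\le x\le\Delta$ for $x\in X$.
\end{proof}

\subsection{The Noetherian property and finiteness in each dimension}

\begin{thm}\label{thm:main}
Let $A$ be any Artin--Schelter regular binomial algebra of dimension $d\geq1$, with monoid $S$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $A$ is a domain.
\item[(b)] $A$ is prime and no word vanishes in $A$.
\item[(c)] No generator is a left or right zero divisor.
\end{enumerate}
If they hold, then:
\begin{enumerate}
\item $A$ is left and right Noetherian, and $\GK A=d$.
\item $A$ is a finite left and right module over a subalgebra generated by finitely many words which commute up to nonzero scalars.
\item The group of fractions $G$ of $S$ is a Bieberbach group of dimension $d$.
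\item The untwisted algebra $\kk S$ is a Noetherian, Auslander regular, Cohen--Macaulay domain. It is a maximal order and a finite module over its center.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:prime}. Assume (c), so that all the results above apply.

By Theorem \ref{thm:cocycle}, $S\cap\Lambda=\sigma\cap\Lambda$. This commutative monoid is finitely generated, by Gordan's lemma. So the subalgebra $B=\bigoplus_{\lambda\in\sigma\cap\Lambda}A_\lambda$ is generated by finitely many words which commute up to nonzero scalars. It is a quotient of a quantum affine space, hence Noetherian, and $\GK B=d'$.

By Dickson's lemma, the subset $h(S\cap\Lambda u)$ of $\N^m$ has finitely many minimal elements for each coset $\Lambda u$. Suppose $s$ and $s'=\lambda s$ lie in one coset and $h(s)\le h(s')$. Then $\lambda\in\sigma$. Also $s'=s(s^{-1}\lambda s)$ with $s^{-1}\lambda s\in\sigma$. So $A$ is a finite $B$-module on both sides. This proves (2), and shows that $A$ is Noetherian with $\GK A=d'$.

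In the same way, $\kk S$ is a finite module over the commutative algebra $\kk[\sigma\cap\Lambda]$. So it is a Noetherian PI algebra of Gelfand--Kirillov dimension $d'$. By Lemma \ref{lem:tor} its global dimension is $d$. Fact \ref{fact:regular}(3) now gives (4) and $d'=d$, which completes (1). The localization $\kk G=\kk S[z^{-1}]$ is a domain, so $G$ is torsion-free. This gives (3).

It remains to prove (a). A finitely generated graded right $A$-module $M$ has a finite resolution by free modules of finite rank. So $H_M/H_A\in\Z[t^{\pm1}]$, and $\rk M=\lim_{t\to1^-}H_M(t)/H_A(t)$ is an integer. It is additive in exact sequences.

Let $a\in A$ be nonzero and homogeneous for the degree. Then $ab\neq0$ for all nonzero $b\in B$. To see this, take a nonzero component of $a$ for the $G/\Lambda$-grading, and compare leading terms for a total order on the group $\Lambda$. Since $A$ is finite over $B$, it follows that $\rk aA>0$. Thus every nonzero graded right ideal has rank at least $1$. The right annihilator of $a$ has rank $1-\rk aA\le0$, so it is zero. Hence $A$ is a domain.
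\end{proof}

\begin{thm}\label{thm:finite}
For each $d$, only finitely many monoids, up to isomorphism, occur as monoids of regular binomial domains of dimension $d$, over all fields. In particular, these algebras have finitely many Hilbert series and tables of graded Betti numbers when they are generated in degree one.
\end{thm}

\begin{proof}
The kernel of $\pi$ is the kernel of the action of $G$ on $\Lambda_\R$, and it contains $\Lambda$. By Theorem \ref{thm:cocycle} it embeds in $\Z^m$. So we may take $\Lambda$ to be this kernel, which does not change $\Lambda_\R$. Then $G/\Lambda$ is a finite subgroup of $GL_d(\Z)$. By Minkowski's lemma it embeds in $GL_d(\Z/3\Z)$, so $\nu\le3^{d^2}$.

If $\theta\in\Theta$, then $\theta u=ux_1\cdots x_j$ for some $u\in G$ and $x_i\in X$, with $j\le\nu$. Right multiplication by a generator raises $h_\varphi$ by $0$ or $1$. So $\varphi(\theta)\in\{0,\dots,\nu\}$ for all $\varphi\in\Phi$. Since $\Theta$ contains a basis of $\Lambda_\R$, we get
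\[
m\le(\nu+1)^d\le(3^{d^2}+1)^d .
\]
By Theorem \ref{thm:cocycle}, $S$ is the submonoid of $\Z^m\rtimes\Sym_m$ generated by a subset of the finite set $\{0,1\}^m\times\Sym_m$. This proves the first claim. The second follows from it and Lemma \ref{lem:tor}.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Koszul algebras and the Yang--Baxter equation}

The cone $\sigma$ is pointed and has dimension $d$, so $m\geq d$.

\begin{thm}\label{thm:YB}
For a regular binomial domain $A$ of dimension $d\geq1$, the following are equivalent.
\begin{enumerate}
\item $A$ is graded by length and is Koszul for this grading.
\item $m=d$, that is, the cone $\sigma$ is simplicial.
\item The map $h:S\to\N^m$ is bijective.
\item $S=S(X,r)$ for a solution $(X,r)$, so that $A=\kk^\alpha S(X,r)$.
\end{enumerate}
\end{thm}

\begin{proof}
Any homomorphism $G\to\Z$ which is positive on $X$ can serve as the degree. For each choice, $H_A(t)=1/f(t)$ with $f(t)=\sum_g\mu(g)t^{\deg g}$, where $\mu=\sum_i(-1)^ib_i$. By Proposition \ref{pro:Delta}, $f$ has constant term $1$ and degree $\deg\Delta$. It vanishes to order $\GK A=d$ at $t=1$. Hence
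\begin{equation}\label{eq:hilb}
\deg\Delta=d\quad\Longrightarrow\quad H_A(t)=(1-t)^{-d}.
\end{equation}
One choice of degree is $\|g\|=\sum_\varphi h_\varphi(g)$, for which $\|\Delta\|=m$.

(1) $\Rightarrow$ (2). Use the grading by length. By the Koszul property $\deg\Delta=d$, so \eqref{eq:hilb} applies. It suffices to show that $\|x\|=1$ for all $x\in X$, since then $m=\|\Delta\|=d$.

Suppose instead that $h_\varphi(x)=h_\psi(x)=1$ with $\varphi\neq\psi$. Let $J$ be the sum of the $A_s$ with $h_\varphi(s)\geq1$. It is a right ideal containing $xA$. Consider the modules $M=A/J$ and $M=J/xA$. Their Hilbert series lie in $(1-t)^{-d}\Z[t]$, and they add up to $H_{A/xA}(t)=(1-t)^{1-d}$. So the two limits $\lim_{t\to1^-}(1-t)^{d-1}H_M(t)$ are integers with sum $1$.

The monomial basis of $A/J$ contains all lattice points of the facet of $\varphi$. The monomial basis of $J/xA$ contains all lattice points in the relative interior of the facet of $\psi$. Facets have dimension $d-1$, so both limits are positive. This is a contradiction.

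(2) $\Rightarrow$ (3). Use the degree $\|\cdot\|$. The map $h:S\to\N^d$ is injective and preserves degrees. By \eqref{eq:hilb}, both sides have the same number of elements in each degree.

(3) $\Rightarrow$ (4). Put $v=h^{-1}$. By Theorem \ref{thm:cocycle}(1), the atoms of $S$ are the elements $x_i=v(e_i)$. By part (2) of that theorem, $h(v(a)x_i)=a+\pi(v(a))e_i$. So $S$ is of $I$-type, and Fact \ref{fact:Itype} applies.

(4) $\Rightarrow$ (1). This is contained in Fact \ref{fact:Itype}.
\end{proof}

\subsection{PBW generators and Veronese morphisms}

Theorem \ref{thm:YB} carries the results of \cite{GI22} over to all Koszul regular binomial domains.

\begin{cor}
Let $A$ be a Koszul regular binomial domain of dimension $d\ge1$, and write $A=\kk^\alpha S(X,r)$.
\begin{enumerate}
\item The set $X$ can be enumerated as a set of PBW generators if and only if $r(x,x)=(x,x)$ for all $x\in X$.
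\item For $j\geq2$, the Veronese subalgebra $A^{(j)}=\bigoplus_nA_{nj}$ is the quotient of a Koszul regular binomial domain on $\binom{d+j-1}{j}$ generators by an ideal generated by quadratic binomials.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The normal words of $A$ are the least representatives of the elements of $S$. They do not depend on $\alpha$, so \cite[Theorem 3.8]{GI22} applies.

(2) Let $S^{(j)}$ consist of the elements of $S$ of length divisible by $j$. By \cite[Theorem 5.4]{GI22}, there are a solution $(Y,r_Y)$ of order $\binom{d+j-1}{j}$ and a surjection $S(Y,r_Y)\to S^{(j)}$ whose congruence is generated in degree two. Let $\alpha'$ be the pullback of $\alpha$. Then $\kk^{\alpha'}S(Y,r_Y)$ is a Koszul regular domain by Fact \ref{fact:Itype}, and it maps onto $A^{(j)}$. The generators of the congruence, with suitable coefficients, generate the kernel.
\end{proof}

\section{Examples}\label{sec:examples}

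The first example has $m>d$. The second shows that the condition on $\Ext_A(\kk,A)$ cannot be dropped from Theorem \ref{thm:main}.

\begin{ex}
The algebra $A=\kk\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x)$ is a cubic regular domain of dimension $3$ \cite{AS,ATV2}. Here $\Delta=x^2y^2$. The subgroup $\Lambda$ of elements of even degree in $G$ is free abelian of rank $3$. The cone $\sigma$ is spanned by $x^2,xy,y^2,yx$, and $(xy)(yx)=x^2y^2$. So $\sigma$ is the cone over a square, and $m=4$. The embedding of Theorem \ref{thm:cocycle} is
\[
x\mapsto\bigl(e_1,(1\,3)(2\,4)\bigr),\qquad y\mapsto\bigl(e_2,(1\,3)(2\,4)\bigr).
\]
The cocycle is not surjective:
\[
h(S)=\{a\in\N^4\mid a_1+a_2-a_3-a_4\in\{0,1\}\}.
\]
\end{ex}

\begin{ex}\label{ex:RS}
Let $G$ be the Heisenberg group with generators $t,u,v$, where $v$ is central and $tut^{-1}=uv$. Let $S$ be the submonoid generated by $t,\ ut,\ vt,\ uvt$, each of degree one. The algebra $\kk S$ is the algebra called $A$ in \cite{RS}. It is a Koszul binomial domain of global dimension $4$ and Gelfand--Kirillov dimension $4$, and it is Noetherian on neither side. Its group of fractions $G$ is not virtually abelian.
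\end{ex}

\end{document}
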